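\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Uniqueness and Classification of Self-Similar Solutions\\ to a Kinetic Model for Grain Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all self-similar solutions with finite area to Fradkov's kinetic model for two-dimensional grain growth. They exist if and only if the switching parameter $\beta$ lies below an explicit threshold $\beta_c\approx9.68$. In this range there is exactly one rapidly decaying profile with unit area, and it obeys Lewis' law asymptotically. This answers the uniqueness question left open by Herrmann, Lauren\c{c}ot and Niethammer. All other profiles have algebraic tails and belong to a one-parameter family, which is non-empty for $\beta\le2$. We also prove, for $\beta<2$ and rapidly decaying data, that a solution converges to the rapidly decaying profile as soon as the area fractions of five topological classes converge.

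The proof reduces the profile equations to a single scalar equation. Its solution is unique because of a sign property of the probability that a grain vanishes as a pentagon.
\end{abstract}

\section{Introduction}

When a polycrystalline film is annealed, small grains disappear and the remaining ones grow. Experiments and simulations suggest that the grain statistics forget the initial state and approach a scaling regime, in which the mean area is proportional to time and the distribution of relative areas and numbers of edges is universal. We refer to Mullins \cite{Mu86} and to the review by Fradkov and Udler \cite{FU94}.

Kinetic models were introduced by Marder \cite{Ma87}, Fradkov \cite{Fr88} and Flyvbjerg \cite{Fl93} in order to predict this distribution. They combine the \emph{von Neumann--Mullins law} for the area of a grain with a mean-field description of the topological changes. Related stochastic particle systems are studied in \cite{Co09,KMP21}. Such a model makes a definite prediction only if it has just one relevant scaling state.

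For Fradkov's model, Henseler, Herrmann, Niethammer and Vel\'azquez \cite{HHNV08} established well-posedness. They listed self-similar scaling and Lewis' law among the open problems. Herrmann, Lauren\c{c}ot and Niethammer \cite{HLN12} then constructed an exponentially decaying self-similar solution by a compactness argument. Both papers assume $0<\beta<2$ for the parameter of the model. The simulations in \cite{HLN12} point to uniqueness, but to our knowledge no proof has been given for any value of $\beta$.

In this article we classify the self-similar solutions for every $\beta>0$. The rapidly decaying profile turns out to be unique whenever it exists, whereas uniqueness fails if one only asks for finite area and finitely many edges. A continuum of scaling states with one distinguished member is familiar from Ostwald ripening and coagulation \cite{NP99,MP04}. For other mean-field models of foams, such a picture was proposed on formal grounds in \cite{SDM91,SMKS93}.

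\section{The model}

\subsection{Kinetic model for networks of grains}

\paragraph*{Evolution equation}
Let $f_n(a,t)$ be the number density of grains with $n\ge2$ edges and area $a\ge0$ at time $t$. We fix $\beta>0$ and set
\[
v_n=n-6,\qquad b_n=\beta n,\qquad d_n=(\beta+1)n\quad(n\ge3),\qquad b_1=d_2=0.
\]
Fradkov's model, in the form of \cite{HHNV08,HLN12}, is
\begin{equation}\label{model}
\partial_tf_n+v_n\partial_af_n=\Gamma(f)\,(Jf)_n,\qquad f_n(0,t)=0\quad\text{for }n\ge7,
\end{equation}
with the collision operator
\[
(Jf)_n=d_{n+1}f_{n+1}-(b_n+d_n)f_n+b_{n-1}f_{n-1}.
\]
The parameter $\beta$ compares the frequency of neighbour switching with that of grain vanishing. The values quoted in \cite{HHNV08} as realistic lie between $0.8$ and $1.5$.

\paragraph*{Moments and coupling weight}
We write
\[
N_n=\int_0^\infty f_n\dd a,\qquad A_n=\int_0^\infty af_n\dd a,
\]
and denote the corresponding sequences by $\bN$ and $\bA$. The number of grains, the total area and the polyhedral defect are $N=\sum N_n$, $A=\sum A_n$ and $P=\sum v_nN_n$. The coupling weight is $\Gamma=\Gamma_N/\Gamma_D$, where
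\[
\Gamma_N=\sum_{n=2}^5v_n^2f_n(0),\qquad \Gamma_D=\sum_{n\ge2}nN_n-2(\beta+1)N_2.
\]
This choice propagates the polyhedral formula $P=0$ and thereby conserves $A$.

\subsection{Self-similar solutions}

The ansatz $f_n(a,t)=t^{-2}\varphi_n(a/t)$ leads to $\Gamma=\gamma/t$ with a constant $\gamma$. We use the notation for moments also for $\varphi$. Since multiples of solutions are solutions, we normalise the area.

\begin{definition}\label{def:profile}
A \emph{profile} with weight $\gamma>0$ is a sequence of non-negative functions $\varphi_n\in L^1(0,\infty)$ with $A(\varphi)=1$ such that each flux $(v_n-\xi)\varphi_n$ is absolutely continuous on $[0,\infty)$, vanishes at $\xi=0$ if $n\ge6$, and satisfies
\begin{equation}\label{profile}
\big((v_n-\xi)\varphi_n\big)'=\gamma(J\varphi)_n+\varphi_n.
\end{equation}
\end{definition}

This is the weak formulation of \cite{HLN12}. Every profile satisfies $P(\varphi)=0$ and $\gamma=\Gamma(\varphi)$, see Lemma \ref{lem:moments}, and so yields a solution of \eqref{model}.

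\subsection{Statement of the main results}

Let $\theta=\beta/(1+\beta)$, and let $\beta_c\approx9.68$ be the unique positive root of
\[
\beta(\beta+6)=6(1+\beta)\log(1+\beta).
\]

\begin{theorem}\label{thm:main}
For $\beta\ge\beta_c$ there is no profile. For $0<\beta<\beta_c$ there is a number $\gamma_*>1/6$ with the following properties.
\begin{enumerate}
\item A profile with weight $\gamma$ exists if and only if $\gamma=\gamma_*$ or $\gamma_*<\gamma<1$, and it is then unique. If $\beta\le2$, then $\gamma_*<1$.
\item The profile $\varphi^*$ with weight $\gamma_*$ satisfies $\sum_n\int e^{\delta(n+\xi)}\varphi_n^*\dd\xi<\infty$ for some $\delta>0$. As $n\to\infty$ we have, with some $C>0$,
\begin{equation}\label{lewis}
N_n\sim C\,\theta^n\,n^{1/\gamma_*-1},\qquad
\frac{A_n}{N_n}=\frac{n+2\beta+1}{1+\gamma_*}-6+o(1).
\end{equation}
\item The profile with weight $\gamma\in(\gamma_*,1)$ satisfies, with some $C>0$,
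\begin{equation}\label{fat}
N_n\sim C\,n^{-1-1/\gamma},\qquad
\frac{A_n}{N_n}=\frac{n-2\beta-1}{1-\gamma}-6+o(1).
\end{equation}
\end{enumerate}
In particular, $\varphi^*$ is the only profile with a finite sixth moment in $n$, and also the only one with a finite sixth moment in $\xi$.
\end{theorem}

Thus the solution of \cite{HLN12} is $\varphi^*$. The second formula in \eqref{lewis} is the asymptotic form of Lewis' law, with the slope and intercept that were computed formally in \cite[\S2.5]{HHNV08}; see also \cite{Fl93}.

Our second result concerns the global solutions of \cite[Theorem 2.3]{HHNV08}. They exist for $0<\beta<2$ and non-negative, regular, exponentially decaying initial data with $P=0$. We use that they are continuous, non-negative mild solutions with $P=0$ and constant area, and that all their moments in $n$ and $a$ are bounded on bounded time intervals.

\begin{theorem}\label{thm:conv}
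Let $0<\beta<2$, and let $f$ be such a solution with $A=1$ whose initial data do not consist of hexagons only. Then the following statements about the limit $t\to\infty$ are equivalent.
\begin{enumerate}
\item[(a)] The area fractions $A_n(t)$ converge for $n=6,\dots,10$.
\item[(b)] The distribution of $(n,aN(t))$ with respect to $f(t)/N(t)$ converges weakly to some probability measure.
\item[(c)] The solution converges to $\varphi^*$ in the sense that
\[
\sum_{n\ge2}\ \sup_{\xi\ge0}\Big|\,t\int_{t\xi}^\infty f_n(a,t)\dd a-\int_\xi^\infty\varphi_n^*(\eta)\dd\eta\,\Big|\longrightarrow0.
\]
\end{enumerate}
\end{theorem}

Statement (b) is the hypothesis of statistical self-similarity \cite{Mu86}. Whenever it holds, the scaling state and the constant in the growth law $1/N(t)\sim t/N(\varphi^*)$ are therefore independent of the initial data.

The proofs are given in \S\ref{sec:proofs} and are organised as follows.

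In \S\ref{sec:tails} we pass to the tail functions of a profile. They solve a conservative equation whose boundary values are the numbers $N_n$. For $n\ge5$ these numbers obey a closed recurrence, which we solve in \S\ref{sec:chain}.

In \S\ref{sec:grain} we follow a single grain and study the probability $u_n(x)$ that it vanishes as a pentagon. The key step is \S\ref{sec:sign}, where we show that $n\mapsto u_n'(x)$ changes sign at most once, and locate the sign change.

In \S\ref{sec:reversal} we recover the tail functions from their boundary values and prove two monotonicity properties by time reversal. The construction gives a profile precisely if it reproduces the prescribed number of pentagons.

For rapid decay this condition is a scalar equation for $\gamma$. In \S\ref{sec:char} we combine the sign property with the monotonicity to see that it has at most one solution, and complete the proof of Theorem \ref{thm:main}. Theorem \ref{thm:conv} is proved in \S\ref{sec:conv}.

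\subsection{Further considerations}

\paragraph*{Unconditional convergence}
We do not prove that the statements in Theorem \ref{thm:conv} always hold. The theorem shows that the only alternative to convergence is a persistent oscillation of one of the five functions $A_6,\dots,A_{10}$. It remains open to exclude this.

\paragraph*{Algebraic tails}
The profiles in \eqref{fat} have finite area and finitely many edges, and they satisfy the polyhedral formula. Some decay assumption is therefore indispensable in Theorem \ref{thm:conv}. We expect that these profiles attract data whose distribution of edges has a matching tail.

\section{Proof of the main results}\label{sec:proofs}

Throughout we write $\eps=1/\gamma$. The transpose of $J$ is
\[
(L\zeta)_n=b_n(\zeta_{n+1}-\zeta_n)+d_n(\zeta_{n-1}-\zeta_n).
\]
The weights $\pi_n=\theta^n/n$ satisfy $b_n\pi_n=d_{n+1}\pi_{n+1}$, so that $J(\pi g)=\pi Lg$. Moreover,
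\begin{equation}\label{mean}
\sum_{n\ge2}v_n\pi_n=\frac{\beta(\beta+6)}{1+\beta}-6\log(1+\beta).
\end{equation}
The mean of the normalised weights increases strictly from $2$ to $\infty$ with $\beta$. Hence $\beta_c$ is well defined, and \eqref{mean} is negative exactly for $\beta<\beta_c$.

In summations by parts we use that $\sum n^k|y_n|<\infty$ implies $\liminf_{K\to\infty}K^{k+1}(|y_K|+|y_{K+1}|)=0$. This disposes of the boundary terms at infinity.

\subsection{Tail functions and moment identities}\label{sec:tails}

\begin{lemma}\label{lem:moments}
Let $\varphi$ be a profile and $\Phi_n(x)=\int_{\eps x}^\infty\varphi_n\dd\xi$. Then $\Phi_n(0)=N_n>0$, $\sum\|\Phi_n\|_{L^1}=\gamma$, and
\begin{equation}\label{tail}
\big((v_n-\eps x)\Phi_n\big)'=(J\Phi)_n.
\end{equation}
With $q_n=\eps|v_n|\varphi_n(0)$ for $n\le5$ and $q_n=0$ for $n\ge6$ we have
\begin{equation}\label{NA}
(J\bN)_n+\eps N_n=q_n,\qquad \gamma(J\bA)_n+v_nN_n=0.
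\end{equation}
Moreover, $\sum nN_n<\infty$, $P=0$, and
\begin{equation}\label{qsum}
\sum q_n=\eps N,\qquad \sum|v_n|q_n=\Gamma_D=6N-2(\beta+1)N_2.
\end{equation}
In particular, $\gamma=\Gamma(\varphi)$ and $\gamma>1/6$.
\end{lemma}

\begin{proof}
The fluxes vanish at infinity, so integration of \eqref{profile} gives
\begin{equation}\label{integrated}
(\xi-v_n)\varphi_n(\xi)=\gamma(J\Phi)_n(\gamma\xi)+\Phi_n(\gamma\xi).
\end{equation}
This is equivalent to \eqref{tail}, and at $\xi=0$ it is the first identity in \eqref{NA}. The second one follows by integrating \eqref{tail}. If some $\Phi_n$ vanished identically, then by \eqref{tail} so would its neighbours, and hence all components. Thus $N_n>0$.

Next, $\sum_{n\le K}v_nN_n=\gamma(b_KA_K-d_{K+1}A_{K+1})$ tends to zero along a subsequence. The terms with $n\ge7$ are positive, so $\sum nN_n<\infty$ and $P=0$. Finally, we sum the first identity in \eqref{NA} against $1$ and against $v_n$. Since $(Lv)_n=-n+2(\beta+1)1_{\{n=2\}}$, this gives \eqref{qsum}. The last assertions follow from $\sum|v_n|q_n=\eps\Gamma_N$ and $|v_n|\ge1$ for $n\le5$.
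\end{proof}

\subsection{The chain of topological classes}\label{sec:chain}

Let $(n_s)_{s\ge0}$ be the right-continuous birth-and-death chain with generator $L$. It is positive recurrent and reversible with respect to $\pi$. Let $H_m$ be the hitting time of $m$, and define for $n\ge5$
\[
\psi_n(\eps)=\E_n\,e^{\eps H_5},\qquad \rho_n(\eps)=\frac{\pi_n}{\pi_5}\,\psi_n(\eps).
\]
By \eqref{NA}, the sequence $(N_n)_{n\ge5}$ of a profile solves
\begin{equation}\label{rec}
(J\bN)_n+\eps N_n=0\qquad\text{for }n\ge6.
\end{equation}
Let $\omega$ be the solution of \eqref{rec} with $\omega_5=0$ and $\omega_6=1$. The next lemma is closely related to the description of quasi-stationary distributions by van Doorn \cite{vD91}.

\begin{lemma}\label{lem:rec}
There is $\nu\in(0,b_6+d_6]$ with the following properties.
\begin{enumerate}
\item For $n\ge6$ the function $\rho_n$ is finite, continuous and strictly increasing on $[0,\nu)$, and tends to infinity as $\eps\uparrow\nu$.
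\item For $\eps>0$, positive solutions of \eqref{rec} exist only if $\eps<\nu$. They are then given by $N_5\rho+c\,\omega$ with $N_5>0$ and $c\ge0$. Moreover, $\omega_n>0$ for $n\ge6$.
\item Such a solution satisfies
\begin{equation}\label{expansion}
N_n=Cz^nn^{\iota\eps-1}\Big(1+\frac{\kappa}{n}+O(n^{-2})\Big),\qquad \kappa=-\frac{\iota}{2}(2\beta+1)\,\eps(\eps-\iota),
\end{equation}
with $C>0$. Here $(z,\iota)=(\theta,1)$ if $c=0$, and $(z,\iota)=(1,-1)$ if $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi_n=r_6\cdots r_n$ with $r_n(\eps)=\E_ne^{\eps H_{n-1}}$. Given $\eps_1$, choose $k>\eps_1$ and $K$ such that $Ln^k\le-\eps_1n^k$ for $n>K$. Optional stopping gives $r_n\le(n/(n-1))^k$ for $n>K$ and $\eps\le\eps_1$, and these $r_n$ are continuous on $[0,\eps_1]$. Summation over the number of upward excursions shows
\[
r_n=\frac{d_n}{b_n+d_n-\eps-b_nr_{n+1}}
\]
if the denominator is positive, and $r_n=\infty$ otherwise. By downward induction, every $r_n$ is continuous with values in $[1,\infty]$. Also $r_6(0)=1$, and $r_6<\infty$ implies that all $r_n$ are finite and $\eps<b_6+d_6$. This proves the first claim with $\nu=\min\{\eps:r_6(\eps)=\infty\}$. It also shows that $\psi_n$ grows at most polynomially for $\eps<\nu$.

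For $\eps<\nu$ we have $L\psi=-\eps\psi$ on $\{n\ge6\}$, so $\rho$ solves \eqref{rec}. Let $\bN$ be any positive solution and $G=\bN/\pi$. Then $e^{\eps s}G_{n_s}$, stopped at $H_5$, is a positive local martingale, and hence $G_n\ge G_5\psi_n$. Therefore $\eps<\nu$ and $c=N_6-N_5\rho_6\ge0$. The Wronskian $b_n\pi_n(\psi_nw_{n+1}-\psi_{n+1}w_n)$ of $\psi$ and $w=\omega/\pi$ is a positive constant. So $w/\psi$ increases, and $\omega_n>0$ for $n\ge6$.

For the last claim we use the Birkhoff--Adams theorem, see \cite{WL92}. Suppose that the coefficients of a recurrence $y_{n+1}+\alpha_ny_n+\tilde\alpha_ny_{n-1}=0$ have asymptotic expansions in powers of $1/n$, and that the limiting characteristic roots are distinct and non-zero. Then for each root $z$ there is a solution with an asymptotic expansion $z^nn^{\lambda}(1+c_1/n+\dots)$. For \eqref{rec} the roots are $\theta$ and $1$. In both cases Taylor's formula gives, for real $\mu$,
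\begin{equation}\label{taylor}
J(z^nn^{\mu-1})=z^nn^{\mu-1}\Big(-\iota\mu+\frac{(2\beta+1)\mu(\mu-1)}{2n}+O(n^{-2})\Big).
\end{equation}
This determines the exponent and $\kappa$ in \eqref{expansion}. Since $\rho$ decays exponentially, it is a multiple of the solution for $z=\theta$. Every solution that is not a multiple of $\rho$ contains the one for $z=1$.
\end{proof}

We call a positive solution of \eqref{rec} \emph{admissible} if $\sum nN_n<\infty$. By \eqref{expansion} this means $c=0$ or $\eps>1$, and it implies $\sum(n\log n)N_n<\infty$.

\subsection{The life of a single grain}\label{sec:grain}

For $\eps\ge0$ and $x\ge0$ we define
\[
x_s=e^{-\eps s}\Big(x+\int_0^se^{\eps r}v_{n_r}\dd r\Big),\qquad T=\inf\{s\ge0:\ x_s<0\}.
\]
We regard $(x_s,n_s)$ as a Markov process which is killed at time $T$, and write $\Prob_{x,n}$ for its law. Its generator is
\[
(\calA_\eps\zeta)_n=(v_n-\eps x)\zeta_n'+(L\zeta)_n.
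\]
On $\{T<\infty\}$ we have $x_T=0$ and $n_T\le5$. The holding times of the chain have densities. Hence, if the process starts in $(0,m)$ with $m\ge7$, then almost surely $x_s>0$ for $0<s<T$, and $T$ is not a jump time.

\begin{lemma}\label{lem:life}
Let $\eps>0$ and $W=x+2n$. Then $\E_{x,n}T\le C\log W$. For each sufficiently small $\delta>0$ we also have $\E_{x,n}\int_0^Te^{\delta(x_s+2n_s)}\dd s\le Ce^{\delta W}$.
\end{lemma}

\begin{proof}
We have $\calA_\eps W\le-\eps x-n+C$. It follows that there are $c>0$ and a bounded set $\mathcal K$ such that
\[
\calA_\eps\log W\le-c+C1_{\mathcal K},\qquad
\calA_\eps e^{\delta W}\le e^{\delta W}(\delta\calA_\eps W+C\delta^2n)\le-ce^{\delta W}+C1_{\mathcal K}.
\]
From any point of $\mathcal K$ the process is killed within a fixed time with probability bounded from below, because the chain may descend to $\{n\le5\}$ and rest there. So the expected time spent in $\mathcal K$ is bounded, uniformly in the starting point. Both claims now follow from Dynkin's formula.
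\end{proof}

The central object of the proof is
\[
u_n^\eps(x)=\Prob_{x,n}(n_T=5),\qquad p_n^\eps=\partial_xu_n^\eps.
\]
We drop the upper index when $\eps$ is fixed.

\begin{lemma}\label{lem:u}
Let $\eps>0$. The functions $u_n$ are real analytic on $[0,\infty)$. Their derivatives of each order, and also $xp_n$, are bounded uniformly in $n$ and $x$. We have
\begin{equation}\label{up}
(\eps x-v_n)p_n=(Lu)_n,\qquad \big((\eps x-v_n)p_n\big)'=(Lp)_n,
\end{equation}
that is, $\calA_\eps u=0$ and $\calA_\eps p=\eps p$. Moreover,
\begin{equation}\label{pzero}
p_2(0)=p_3(0)=0,\qquad p_4(0)>0>p_5(0).
\end{equation}
For $m\ge7$ the number $u_m^\eps(0)$ is positive and continuous in $\eps>0$. If $\beta<\beta_c$, it is also continuous at $\eps=0$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ and $y=(y_2,\dots,y_5)$ let $U_n(x)=U_n^{\lambda,y}(x)=\E_{x,n}[e^{-\lambda T}y_{n_T}]$. The path that starts in $x+h$ is $x_s+he^{-\eps s}$, so the strong Markov property gives
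\begin{equation}\label{shift}
U_n(x+h)=\E_{x,n}\big[e^{-\lambda T}U_{n_T}(he^{-\eps T})\big].
\end{equation}
From $(h,m)$ with $m\le5$ the process is killed after the time $h/|v_m|+O(h^2)$ unless it jumps earlier. Hence $|U_m(h)-y_m|\le Ch$, and by \eqref{shift} the $U_n$ are uniformly Lipschitz continuous. Conditioning on the first jump now shows that $U_m$ has at zero the right derivative
\[
\tilde y_m=\big((LU)_m(0)-\lambda y_m\big)/|v_m|.
\]
By \eqref{shift} and dominated convergence, the right derivative of $U_n$ is the continuous function $U_n^{\lambda+\eps,\tilde y}$. Thus $U_n\in C^1$, and the Markov property gives $\calA_\eps U=\lambda U$.

Since $\max|\tilde y_m|\le(C+\lambda)\max|y_m|$, iteration yields $|\partial_x^ku_n|\le\prod_{j<k}(C+j\eps)$, which implies analyticity. The bound for $xp_n$ follows from $|p_n(x)|\le C\E_{x,n}e^{-\eps T}$ and $e^{\eps T}\ge1+\eps x/4$. We obtain \eqref{pzero} from \eqref{up} and the values $u_2(0)=u_3(0)=u_4(0)=0$, $u_5(0)=1\ge u_6(0)$.

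Positivity of $u_m^\eps(0)$ is clear. Almost surely, the path from $(0,m)$ crosses zero for the first time transversally and between two jumps. So $n_T$ is almost surely unchanged under small variations of $\eps$, provided that $T<\infty$. For $\eps=0$ and $\beta<\beta_c$ the latter follows from \eqref{mean} and the ergodic theorem.
\end{proof}

\subsection{Sign structure of the pentagon probability}\label{sec:sign}

By \eqref{pzero}, the probability $u_n$ is not monotone in $x$ in the same direction for all $n$. It does, however, decrease on average. We prove this by combining Kato's inequality with an argument of Sturm type.

\begin{lemma}\label{lem:sign}
For all $\eps>0$ and $x\ge0$ there is an index $k$ with $v_k<\eps x$ such that
\[
p_n(x)\ge0\quad\text{for }n<k,\qquad p_n(x)\le0\quad\text{for }n\ge k.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. For each $x\ge0$ there is $j$ with $v_j<\eps x$ and $p_j(x)<0$.}
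The first identity in \eqref{up} implies
\begin{equation}\label{zeroflux}
\sum_n\pi_n(\eps x-v_n)p_n(x)=0.
\end{equation}
With $p_n^-=\max\{-p_n,0\}$ we therefore have
\[
F(x):=\sum_n\pi_n(\eps x-v_n)|p_n(x)|=2\sum_n\pi_n(\eps x-v_n)p_n^-(x),
\]
and it suffices to prove $F>0$. By the second identity in \eqref{up}, almost everywhere
\[
\big((\eps x-v_n)|p_n|\big)'=\sgn(p_n)(Lp)_n=(L|p|)_n-\delta_n\quad\text{with }\delta_n\ge0.
\]
Hence $F'=-\sum\pi_n\delta_n\le0$. Since $p$ is bounded, the negative terms in $F(x)$ have a sum of size at most $C\sum_{v_n>\eps x}\theta^n$, which is exponentially small in $x$. Thus $F\ge0$.

Suppose that $F(x_0)=0$. Then $F=0$ and $\delta_2=0$ on $[x_0,\infty)$. The first identity forces $p_2$ to decay exponentially. The second one gives $((\eps x+4)|p_2|)'\ge-b_2|p_2|$, so $|p_2|$ decays at most algebraically unless it vanishes on $[x_0,\infty)$. By analyticity, $p_2\equiv0$. Then \eqref{up} yields $p_3\equiv0$ and $p_4\equiv0$, contrary to \eqref{pzero}.

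\emph{Step 2. The set}
\[
\mathcal B=\{(x,n):\ p_n(x)>0\ \text{and}\ p_j(x)<0\text{ for some }j<n\}
\]
\emph{is empty.} We start the process in a point of $\mathcal B$ and claim that it remains in $\mathcal B$ as long as $p_{n_s}(x_s)>0$.

Consider first a jump from $(x,n)\in\mathcal B$ to $(x,n\pm1)$ with $p_{n\pm1}(x)>0$. The index $j$ cannot be equal to $n\pm1$, so it is still smaller than the new class.

Consider next a piece of the flow in class $n$ which leads from $(x_1,n)\in\mathcal B$ to $(x_0,n)$, and along which $p_n>0$. The sign of $v_n-\eps x$ is constant along this piece. If $v_n\ge\eps x$, then $(x_0,n)\in\mathcal B$ by Step 1. If $v_n<\eps x$, then $x_0\le x_1$, and on $[x_0,x_1]$ the equations
\[
(\eps x-v_j)p_j'=(Lp)_j-\eps p_j,\qquad 2\le j<n,
\]
form a regular linear system with non-negative off-diagonal coefficients and the non-negative source $b_{n-1}p_n$. If all $p_j(x_0)$ with $j<n$ were non-negative, the same would hold at $x_1$. So again $(x_0,n)\in\mathcal B$. Almost surely the chain does not jump at the very moment when the flow first meets a zero of $p_n$, and the claim follows.

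Let $\sigma$ be the minimum of $T$ and the first time at which $p_{n_s}(x_s)\le0$. By \eqref{pzero}, none of the exit points $(0,2),\dots,(0,5)$ belongs to $\mathcal B$. Hence $p_{n_\sigma}(x_\sigma)\le0$ almost surely. But $e^{-\eps s}p_{n_s}(x_s)$, stopped at $\sigma$, is a bounded martingale with positive initial value. This is a contradiction.

To conclude, let $k$ be the smallest index with $p_k(x)<0$.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $(g_n)_{n\ge2}$ be non-negative and non-decreasing with $\sum\pi_ng_n<\infty$. Then
\[
\sum_n\pi_ng_n\,p_n^\eps(x)\le0\qquad\text{for all }\eps>0,\ x\ge0.
\]
\end{corollary}

\begin{proof}
With $k$ from Lemma \ref{lem:sign}, the identity \eqref{zeroflux} gives
\[
(\eps x-v_k)\sum\pi_np_n=\sum\pi_n(v_n-v_k)p_n\le0.
\]
Hence $\sum\pi_np_n\le0$, and therefore $\sum\pi_ng_np_n\le g_k\sum\pi_np_n\le0$.
\end{proof}

\subsection{Construction of the tail functions}\label{sec:reversal}

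\subsubsection*{Occupation measure and time reversal}

Let $\eps>0$, and let $(N_m)_{m\ge7}$ be positive numbers with $\sum(m\log m)N_m<\infty$. We start the process in $(0,m)$ at the rate $v_mN_m$. The resulting occupation measure $\Psi$ and exit rates $e_n=e_n[\bN]$ are defined by
\begin{equation}\label{green}
\langle\Psi,\zeta\rangle=\sum_{m\ge7}v_mN_m\,\E_{0,m}\int_0^T\zeta_{n_s}(x_s)\dd s,\qquad
e_n=\sum_{m\ge7}v_mN_m\,\Prob_{0,m}(n_T=n).
\end{equation}
By Lemma \ref{lem:life}, $\Psi$ has finite mass. We further set $G_n=N_n/\pi_n$ and
\[
Y_s=\int_0^se^{-\eps r}v_{n_r}\dd r,\qquad \tau_x=\inf\{s\ge0:\ Y_s>x\},\qquad
g_n(x)=\E_n\big[e^{\eps\tau_x}G_{n_{\tau_x}};\ \tau_x<\infty\big].
\]
Notice that $n_{\tau_x}\ge7$. Representations by reversed paths are a classical tool for fluid queues, which correspond to $\eps=0$; see \cite{As95,Ro94}.

\begin{lemma}\label{lem:green}
The measure $\Psi$ has the density $\Psi_n=\pi_ng_n$. It solves \eqref{tail}, and its flux $(v_n-\eps x)\Psi_n$ at $x=0$ equals $v_nN_n$ for $n\ge7$, zero for $n=6$, and $-e_n$ for $n\le5$. It is the only solution of \eqref{tail} with $\sum\|\Psi_n\|_{L^1}<\infty$ and these boundary fluxes for $n\ge6$. Moreover, $\pi_5g_5(0)\le e_5$.
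\end{lemma}

\begin{proof}
Fix $s$ and reverse the chain on $[0,s]$. This preserves the measure $\sum\pi_m\Prob_m$. It turns $x_s$, started in $0$, into $Y_s$. Up to a null set it turns $\{T>s\}$ into the event $\mathcal R_s$ that $Y_s>Y_r$ for all $r<s$. Hence, for $\zeta\ge0$,
\[
\langle\Psi,\zeta\rangle=\sum_n\pi_n\E_n\int_0^\infty\zeta_n(Y_s)\,v_{n_s}G_{n_s}1_{\{n_s\ge7\}}1_{\mathcal R_s}\dd s.
\]
The substitution $x=Y_s$, for which $s=\tau_x$ and $\mathrm{d}x=e^{-\eps s}v_{n_s}\dd s$, gives $\Psi_n=\pi_ng_n$ almost everywhere.

Let $\zeta$ have finitely many non-zero components, each in $C_c^1[0,\infty)$. Dynkin's formula gives
\[
\langle\Psi,\calA_\eps\zeta\rangle=\sum_{n\le5}e_n\zeta_n(0)-\sum_{m\ge7}v_mN_m\zeta_m(0).
\]
This is \eqref{tail} with the asserted boundary fluxes. In particular, $\Psi_5$ has a continuous version with $\Psi_5(0)=e_5$. Since $\tau_x\downarrow\tau_0$ as $x\downarrow0$, Fatou's lemma yields $\pi_5g_5(0)\le e_5$.

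Let $D$ be the difference of two solutions. Its fluxes $(v_n-\eps x)D_n$ belong to $W^{1,1}(0,\infty)$. As $D_n$ is integrable, they vanish at infinity and, for $n\ge6$, at $x=v_n/\eps$. So $(v_n-\eps x)|D_n|$ is absolutely continuous, with derivative $(J|D|)_n-\delta_n$ for some $\delta_n\ge0$. We integrate and sum over $n\le K$ to find
\[
\sum_{n\le5}|v_n||D_n(0)|+\sum_{n\le K}\int_0^\infty\delta_n\dd x\le d_{K+1}\|D_{K+1}\|_{L^1}.
\]
The right hand side tends to zero along a subsequence. Hence $D_2(0)=0$ and $\delta_2=0$, so that $((4+\eps x)|D_2|)'\le b_2|D_2|$. Gronwall's lemma gives $D_2=0$, and \eqref{tail} gives $D_3=D_4=\dots=0$.
\end{proof}

\subsubsection*{Monotonicity}

\begin{lemma}\label{lem:mono}
Let $\bN$ be an admissible solution of \eqref{rec} with $e_5[\bN]\le N_5$. Then $g_n(x)$ is non-increasing in $x$ and non-decreasing in $n$, and $g_n(x)\le G_{\max\{n,5\}}$.
\end{lemma}

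\begin{proof}
Summation of \eqref{rec} gives $b_k\pi_k(G_{k+1}-G_k)=\eps\sum_{n>k}N_n$, so $G$ is strictly increasing on $\{n\ge5\}$. By Lemma \ref{lem:green} we have $g_5(0)\le G_5$. We will use repeatedly that for any stopping time $\sigma\le\tau_x$
\begin{equation}\label{markov}
g_n(x)=\E_n\big[e^{\eps\sigma}g_{n_\sigma}\big(e^{\eps\sigma}(x-Y_\sigma)\big);\ \sigma<\infty\big].
\end{equation}

\emph{Step 1. We have $g_n(x)\le G_n$ for $n\ge5$.} Let $\tau=\tau_x$, $M_s=e^{\eps s}G_{n_s}$, $\sigma_0=0$, and
\[
\eta_k=\inf\{s\ge\sigma_k:\ n_s=5\},\qquad \sigma_{k+1}=\inf\{s\ge\eta_k:\ Y_s>Y_{\eta_k}\}.
\]
If $\tau>\eta_k$, then $Y_{\eta_k}\le x$ and thus $\tau\ge\sigma_{k+1}$. Every cycle contains a jump, so a finite $\tau$ lies in one of the intervals $[\sigma_k,\eta_k)$. Put $m_k=\E_n[M_{\sigma_k};\,\sigma_k\le\tau,\ \sigma_k<\infty]$. Between $\sigma_k$ and $\eta_k$ the process $M$ is a positive local martingale, whence
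\[
\E_n[M_\tau;\,\sigma_k\le\tau<\eta_k]+\E_n[M_{\eta_k};\,\eta_k<\tau]\le m_k.
\]
On the other hand, the strong Markov property gives
\[
m_{k+1}=\E_n[e^{\eps\eta_k}g_5(0);\,\eta_k<\tau]\le\E_n[M_{\eta_k};\,\eta_k<\tau].
\]
Summing over $k$ we obtain $g_n(x)\le m_0=G_n$. Now \eqref{markov} with $\sigma=\tau_{x'}$ shows that $g_n(x)\le g_n(x')$ for $x'<x$ and all $n\ge2$.

\emph{Step 2. We have $g_n(x)\le G_5$ for $n\le4$.} Two copies of the chain, which move independently until they meet and together afterwards, remain ordered. If $n_s\le n_s'$, then $\tau_x'\le\tau_x$.

Let $g^S$ be defined like $g$, but with the restriction $\tau_x\le S$, and let $\Lambda$ be the supremum of $g_n^S(x)$ over $x\ge0$ and $n\le4$. The chain has to pass through $5$ before $\tau_x$, so $\Lambda\le e^{\eps S}G_5<\infty$ by Step 1. We couple the chain started in $n\le4$ with one started in $5$ and apply the Markov property at $\tau_x'$. This gives
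\[
g_n^S(x)\le\E\big[e^{\eps\tau_x'}\max\{\Lambda,G_{n'_{\tau_x'}}\};\ \tau_x'<\infty\big]\le\max\{1,\Lambda/G_7\}\,G_5.
\]
Since $G_5<G_7$, it follows that $\Lambda\le G_5$. We let $S\to\infty$.

\emph{Step 3.} We couple chains started in $n$ and $n+1$ and use \eqref{markov} with $\sigma=\tau_x'$. By Steps 1 and 2 we have $g_{n_\sigma}\le G_{n'_\sigma}$, and hence $g_n(x)\le g_{n+1}(x)$.
\end{proof}

\begin{corollary}\label{cor:bijection}
The profiles with weight $\gamma$ correspond one-to-one to the admissible solutions of \eqref{rec} with $e_5[\bN]=N_5$, taken up to positive factors. The tail function of the profile is $\Psi$, normalised to have mass $\gamma$.
\end{corollary}

\begin{proof}
If $\varphi$ is a profile, then $\bN$ is admissible and $\Phi=\Psi$ by Lemmas \ref{lem:moments} and \ref{lem:green}. In particular, $N_5=\Phi_5(0)=e_5$, and $\varphi$ is determined by $\bN$.

Conversely, let $\bN$ be admissible with $e_5=N_5$. By Lemma \ref{lem:mono} each $\Psi_n$ is bounded and non-increasing. By \eqref{tail} it is locally Lipschitz continuous except possibly at $x=v_n/\eps$, and
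\[
(v_n-\eps x)\Psi_n'=d_{n+1}\Psi_{n+1}+b_{n-1}\Psi_{n-1}-(b_n+d_n-\eps)\Psi_n.
\]
For $n\ge6$ the one-sided limits of the right hand side at $v_n/\eps$ must vanish, since otherwise $\Psi_n$ would be unbounded. The functions $\Psi_{n\pm1}$ are continuous at this point, and $\eps<\nu\le b_n+d_n$. For $n\ge7$ it follows that $\Psi_n$ has no jump. For $n=6$ we find $\Psi_6(0+)=N_6$, because $\Psi_5(0)=N_5$, $\Psi_7(0)=N_7$ and \eqref{rec} holds.

Thus all $\Psi_n$ are absolutely continuous and tend to zero at infinity, with $\Psi_n(0)=N_n$ for $n\ge5$. The functions $\varphi_n(\xi)=-\gamma\Psi_n'(\gamma\xi)\ge0$ satisfy \eqref{integrated} with $\Phi=\Psi$, and hence \eqref{profile}. By \eqref{rec} their fluxes vanish at zero for $n\ge6$. Their total area is $\eps\sum\|\Psi_n\|_{L^1}\in(0,\infty)$.
\end{proof}

\subsection{The characteristic equation}\label{sec:char}

For $\bN=\rho$ the condition $e_5=N_5$ reads $R(\eps)=1$, where
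\[
R(\eps)=\sum_{m\ge7}v_m\,\rho_m(\eps)\,u_m^\eps(0),\qquad 0<\eps<\nu.
\]

\begin{lemma}\label{lem:R}
Let $\beta<\beta_c$. There is $\eps_*\in(0,\nu)$ such that $R(\eps)-1$ has the same sign as $\eps-\eps_*$ for all $\eps\in(0,\nu)$.
\end{lemma}

\begin{proof}
\emph{Existence of a root.} By Lemmas \ref{lem:rec} and \ref{lem:u}, $R$ extends continuously to $[0,\nu)$ and tends to infinity as $\eps\uparrow\nu$. It remains to show that $R(0)<1$.

The time reversal in Lemma \ref{lem:green} also applies to $\eps=0$ and $\bN=\pi$. It gives $\Psi_n(x)=\pi_n\Prob_n(\tau_x<\infty)$. So $\Psi$ is locally finite, and Dynkin's formula again yields $\Psi_5(0)=e_5$. Hence
\[
R(0)=e_5/\pi_5\le\Prob_5(\tau_0<\infty).
\]
By \eqref{mean} we have $Y_s\to-\infty$ almost surely, so $\Prob_5(\sup Y\le h)>0$ for some $h$. With positive probability the chain first rests in $5$ for the time $h$. Therefore $\Prob_5(\tau_0<\infty)<1$, and there is $\eps_*$ with $R(\eps_*)=1$.

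\emph{Comparison.} Let $\Psi=\pi g$ belong to $\eps_*$ and $\bN=\rho(\eps_*)$, and let $\eps\in(0,\nu)$. By \eqref{up},
\[
\calA_{\eps_*}u^\eps=(\eps-\eps_*)\,x\,p^\eps,
\]
which is a bounded function. We apply Dynkin's formula to $u^\eps$ along the process with parameter $\eps_*$. The terminal value of $u^\eps$ is the indicator of $\{n_T=5\}$, so
\[
u_m^{\eps_*}(0)-u_m^\eps(0)=(\eps-\eps_*)\,\E_{0,m}\int_0^Tx_s\,p^\eps_{n_s}(x_s)\dd s.
\]
Multiplication by $v_m\rho_m(\eps_*)$ and summation over $m$ give the exact identity
\begin{equation}\label{key}
\begin{split}
R(\eps)-R(\eps_*)={}&\sum_{m\ge7}v_m\big(\rho_m(\eps)-\rho_m(\eps_*)\big)u_m^\eps(0)\\
&-(\eps-\eps_*)\int_0^\infty x\sum_n\pi_ng_n(x)\,p_n^\eps(x)\dd x.
\end{split}
\end{equation}
The first term on the right has strictly the sign of $\eps-\eps_*$ by Lemma \ref{lem:rec}. The integrand in the second term is non-positive by Lemma \ref{lem:mono} and Corollary \ref{cor:sign}. This proves the claim.
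\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

\paragraph*{Non-existence}
Suppose that a profile exists. By Corollary \ref{cor:bijection} and Lemma \ref{lem:mono}, the sequence $G_n=\Phi_n(0)/\pi_n$ is non-decreasing on $\{n\ge2\}$ and not constant. Hence
\[
0=P=\sum v_n\pi_nG_n>G_6\sum v_n\pi_n,
\]
and \eqref{mean} gives $\beta<\beta_c$.

\paragraph*{Classification}
Let $\beta<\beta_c$ and $\gamma_*=1/\eps_*$. By Lemma \ref{lem:rec}, the admissible solutions of \eqref{rec} are the multiples of $\rho+c\,\omega$, where $\eps<\nu$, $c\ge0$, and $c=0$ unless $\eps>1$. The condition of Corollary \ref{cor:bijection} is
\[
R(\eps)+c\,e_5[\omega]=1,
\]
and $0<e_5[\omega]<\infty$ for $\eps>1$. By Lemma \ref{lem:R} it has a solution with $c=0$ exactly for $\eps=\eps_*$. It has a solution with $c>0$ exactly for $1<\eps<\eps_*$, and $c$ is then unique. This proves the classification. The bound $\gamma_*>1/6$ is contained in Lemma \ref{lem:moments}.

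Suppose now that $\beta\le2$ and $\eps_*\le1$, and consider $\varphi^*$. From \eqref{qsum} and $|v_n|\le4$ for $n\le5$ we get $4N\ge6N-6N_2$, that is, $N_2\ge N/3$. Since $Ln=-n$ for $n\ge3$, the proof of Lemma \ref{lem:rec} gives $r_{n+1}\le(n+1)/n$. Hence $N_{n+1}\le\theta N_n$ for $n\ge5$, and therefore $\sum_{n\ge5}(n-5)N_n\le\beta\sum_{n\ge5}N_n$. It follows that
\[
P\le-4N_2+(\beta-1)\sum_{n\ge5}N_n\le-\tfrac43N+\tfrac23N<0,
\]
which is impossible. Thus $\gamma_*<1$ for $\beta\le2$.

\paragraph*{Tails and Lewis' law}
The asymptotics of $N_n$ are given by \eqref{expansion}. For $\varphi^*$, Lemma \ref{lem:life} and \eqref{green} show that $\sum_n\int e^{\delta(x+2n)}\Psi_n\dd x<\infty$ for small $\delta$. An integration by parts gives the exponential moment.

We treat the mean areas in \eqref{lewis} and \eqref{fat} together. With $C$, $z$, $\iota$, $\kappa$ from \eqref{expansion} we define
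\[
\tilde A_n=Cz^nn^{\iota\eps}\Big(\alpha_0+\frac{\alpha_1}{n}\Big),\qquad
\alpha_0=\frac1{\eps+\iota},\qquad \alpha_1=\frac{2\beta+1}{2}+\frac{\kappa-6}{\eps}.
\]
By \eqref{taylor} we have $(J\tilde A)_n+v_nN_n=O(z^nn^{\iota\eps-2})$. In view of \eqref{NA}, the summable sequence $y=\gamma\bA-\tilde A$ therefore satisfies
\[
b_ky_k-d_{k+1}y_{k+1}=\sum_{n>k}(Jy)_n=
\begin{cases}O(\theta^kk^{\eps-2})&\text{if }z=\theta,\\ O(k^{-\eps-1})&\text{if }z=1.\end{cases}
\]
In the first case the increments of $y_k/\pi_k$ are $O(k^{\eps-2})$, so $y_k/\pi_k=o(k^\eps)$. In the second case $(k+1)y_{k+1}=\theta ky_k+O(k^{-\eps-1})$, so $y_k=O(k^{-\eps-2})$. In both cases $y_n=o(N_n)$, and
\[
\frac{A_n}{N_n}=\eps\big(\alpha_0n+\alpha_1-\alpha_0\kappa\big)+o(1)=\frac{n+\iota(2\beta+1)}{1+\iota\gamma}-6+o(1).
\]
Finally, let $\gamma_*<\gamma<1$. Then $\sum n^6N_n=\infty$ because $1/\gamma<6$. Jensen's inequality gives $\int\xi^6\varphi_n\dd\xi\ge N_n(A_n/N_n)^6$, so the sixth moment in $\xi$ is infinite as well. \qed

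\subsection{Convergence to self-similar form}\label{sec:conv}

Let $f$ be as in Theorem \ref{thm:conv}. All moments now refer to $f$, and constants may depend on the initial data. Integration of \eqref{model} gives
\begin{equation}\label{ode}
\dot N_n=\Gamma(J\bN)_n-q_n,\qquad \dot A_n=\Gamma(J\bA)_n+v_nN_n,
\end{equation}
where now $q_n=|v_n|f_n(0,t)$ for $n\le5$ and $q_n=0$ otherwise. We have $\sum|v_n|q_n=\Gamma\Gamma_D$ and $(4-2\beta)N\le\Gamma_D\le6N$. Hence
\begin{equation}\label{rate}
(1-\beta/2)\,\Gamma N\le-\dot N\le6\,\Gamma N,\qquad |\dot N_n|\le C_n\Gamma N.
\end{equation}
We introduce the clock $s(t)=\int_0^t\Gamma\dd t'$ and denote by $t(s)$ the first time at which it shows $s$. By \eqref{rate}, $N$ and $N_n$ can be regarded as Lipschitz continuous functions of $s$. Finally, let $B=\sum\int a^2f_n\dd a$.

\subsubsection*{A priori estimates}

\begin{lemma}\label{lem:apriori}
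We have $s(t)\to\infty$. For large $t$, all $k\ge1$ and all $n\ge6$,
\[
\sum_mm^kN_m\le C_kN,\qquad N_n\ge c_nN,\qquad BN\le C,
\]
with $c_n>0$. Moreover, $I_j=\int_{t(j)}^{t(j+1)}N\dd t$ does not tend to zero as $j\to\infty$.
\end{lemma}

\begin{proof}
Since $P=0$, some class $n\ge7$ is occupied initially. The grains which never leave this class give
\[
1\ge A_n(t)\ge v_n\,t\,N_n(0)\,e^{-(b_n+d_n)s(t)},
\]
so $s(t)\to\infty$.

Let $k\ge8$ and $\mu_k=\sum m^kN_m/N$. From $Lm^k\le-(k-1)m^k+C$ and \eqref{rate} we get $\mathrm{d}\mu_k/\mathrm{d}s\le-(k-7)\mu_k+C$. This proves the moment bounds. The polyhedral formula now implies
\[
N\le N_6+2\sum_{m\ge7}v_mN_m\le2K\sum_{m=6}^KN_m+CN/K.
\]
So for a fixed large $K$, one of the classes $6,\dots,K$ always contains a fixed fraction of all grains. For $n\ge6$ we have $\mathrm{d}N_n/\mathrm{d}s=(J\bN)_n$. Hence $N_n(s+1)\ge c_nN(s)\ge c_nN(s+1)$.

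Integration of the equation for $A_8$ in \eqref{ode} now shows that the $I_j$ are bounded. Moreover, $\dot B=2\sum v_nA_n\le C\sqrt{BN}$, and $BN\ge A^2=1$. By \eqref{rate}, $N$ decays exponentially in $s$ at a rate bounded from above and below. For $t(k)\le t\le t(k+1)$ we thus obtain
\[
1\le\sqrt{BN}\le C\sqrt N\Big(1+\int_0^t\sqrt N\dd t'\Big)\le C\sqrt N+C\sum_{j\le k}e^{-c(k-j)}I_j.
\]
Both remaining assertions follow.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:conv}}

Clearly (c) implies (b). The second moment of $aN$ with respect to $f/N$ is $BN\le C$. So (b) implies, by uniform integrability, that every $A_n$ converges. We now assume (a) and prove (c).

\paragraph*{Identification of the time scale}
By \eqref{ode} there are constants $\ell_7,\ell_8,\ell_9$ such that for each $h>0$
\begin{equation}\label{ell}
\int_{t(s)}^{t(s+h)}N_n\dd t\longrightarrow\ell_nh\qquad\text{as }s\to\infty,\quad n=7,8,9.
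\end{equation}
Lemma \ref{lem:apriori} gives $\ell_8>0$, and shows that $N_7/N_8$ and $N_9/N_8$ are uniformly Lipschitz continuous for large $s$. Choosing $h$ small in \eqref{ell}, we see that these ratios converge. Therefore
\[
\frac{\mathrm{d}}{\mathrm{d}s}\log N_8=\frac{(J\bN)_8}{N_8}\longrightarrow-\eps
\]
for some $\eps$. It is positive because of \eqref{rate} and $N_8\le N$, and we set $\gamma=1/\eps$.

We write $\mathrm{d}t=N_8^{-1}(N_8\dd t)$ and use \eqref{ell} together with the exponential decay of $N_8$. This gives
\[
t(s)N_8(s)\longrightarrow\ell_8\int_0^\infty e^{-\eps h}\dd h=\gamma\ell_8.
\]
It follows that $t(s+h)/t(s)\to e^{\eps h}$. Consequently $tN_7$, $tN_8$ and $tN_9$ converge as $t\to\infty$, the product $tN$ stays between two positive constants, and
\begin{equation}\label{clock}
s(\lambda t)-s(t)\longrightarrow\gamma\log\lambda\qquad\text{for all }\lambda>0.
\end{equation}

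\paragraph*{Compactness}
Let $t=e^{\eps r}$ and $\Phi_n(x,r)=t\int_{\eps tx}^\infty f_n(a,t)\dd a$. Then
\begin{equation}\label{rescaled}
\partial_r\Phi_n+\partial_x\big((v_n-\eps x)\Phi_n\big)=\chi(r)(J\Phi)_n,\qquad \Phi_n(0,r)=tN_n,
\end{equation}
where $\chi=\eps t\Gamma\ge0$. By \eqref{clock}, $\int_r^{r+h}\chi\to h$ as $r\to\infty$, locally uniformly in $h$. The functions $\Phi_n(\cdot,r)$ are non-increasing, and their total mass is $\gamma$. Lemma \ref{lem:apriori} and the Cauchy--Schwarz inequality give, for large $r$,
\begin{equation}\label{tight}
\sum_nn^k\Phi_n(0,r)\le C_k,\qquad \sum_n\int_0^\infty(x+n)\Phi_n(x,r)\dd x\le C.
\end{equation}
By \eqref{rescaled} and \eqref{rate}, the increments of $\Phi_n(\cdot,r)$ in $L^1$ and those of $\Phi_n(0,r)$ are bounded by $C_n\int(1+\chi)\dd r$.

The theorems of Helly and Arzel\`a--Ascoli now show that any sequence $r_j\to\infty$ has a subsequence along which
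\[
\Phi_n(\cdot,r_j+r)\to\bar\Phi_n(\cdot,r)\quad\text{in }L^1,\qquad \Phi_n(0,r_j+r)\to\bar N_n(r),
\]
for all $n$ and locally uniformly in $r\in\mathbb R$. The limit has mass $\gamma$ and inherits \eqref{tight}. It solves \eqref{rescaled} weakly, with $\chi=1$ and boundary fluxes $v_n\bar N_n(r)$. Moreover,
\[
\bar N_n'=(J\bar\bN)_n+\eps\bar N_n\quad\text{and}\quad\bar N_n>0\qquad\text{for }n\ge6.
\]

\paragraph*{Identification of the limit}
The functions $\bar N_7,\bar N_8,\bar N_9$ are constant. Since $J$ is tridiagonal, all $\bar N_n$ with $n\ge5$ are constant and solve \eqref{rec}. Let $\Psi$ and $e_n$ be given by \eqref{green} for this sequence.

The difference $D=\bar\Phi-\Psi$ solves the forward equation of the killed process without inflow. As in Lemma \ref{lem:green}, Kato's inequality shows that solutions of this equation with bounded $L^1$-norm are determined by their initial values. Hence $D(r)$ is the image of $D(r-S)$ under the killed process, and Lemma \ref{lem:life} and \eqref{tight} yield
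\[
\sum_n\|D_n(r)\|_{L^1}\le\sum_n\int_0^\infty\Prob_{x,n}(T>S)\,|D_n(x,r-S)|\dd x\le\frac CS.
\]
Letting $S\to\infty$ we obtain $\bar\Phi=\Psi$. A comparison of the boundary fluxes gives $|v_n|\bar N_n=e_n>0$ for $n\le5$.

By Corollary \ref{cor:bijection}, $\Psi$ is the tail function of a profile with weight $\gamma$, and $\Psi_n(0)=\bar N_n$ for all $n$. This profile has finite moments of all orders in $n$, so it is $\varphi^*$ by Theorem \ref{thm:main}. In particular, the limit does not depend on the subsequence.

Thus the monotone functions $\Phi_n(\cdot,r)$ converge to the continuous function $\Psi_n$, both in $L^1$ and at $x=0$. Hence they converge uniformly on $[0,\infty)$. The first bound in \eqref{tight} allows us to sum over $n$, and (c) follows. \qed

\end{document}
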